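\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{tikz}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{openprob}{Open Problem}
\theoremstyle{definition}
\newtheorem{algdef}{Algorithm}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Skip}{\mathrm{Skip}}
\newcommand{\Restart}{\mathrm{Restart}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\Ind}{\mathcal{I}}

\begin{document}

\title{Augmenting Paths for Matching with Pandora Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study matching when a pair must pass a costly inspection before it can be matched.
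If inspections are expensive, an algorithm cannot afford to discard a pair that has passed.
This seems to rule out augmenting paths, the usual way to improve on a greedy matching.
We show that they can still be used, by running local search on the \emph{inspection policy} instead of on the matching.

Our results are for pass/fail Pandora boxes with a common index, and for unweighted query-commit matching with arbitrary known, independent edge probabilities.
In polynomial time, we obtain a $3/4-\varepsilon$ fraction of the omniscient optimum on bipartite graphs and a $2/3-\varepsilon$ fraction on all graphs.
The best published ratios are $0.705$ and $0.573$.
The same method gives $2/3-\varepsilon$ for the intersection of any two matroids.
\end{abstract}

\section{Introduction}\label{sec:intro}

A firm and a worker usually learn whether they suit each other only after both have spent time finding out.
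A platform that arranges these inspections has to decide which pairs to try, and in what order, before it knows which pairs will work.
With complete information, it would start from any matching and improve it along augmenting paths.
This paper asks how much of that method survives when information is costly.

\paragraph{Pandora's matching.}
In the model of \citet{weitzman}, a box holds a random value that can be observed at a cost.
\citet{bw} place one such box on each endpoint of each edge of a graph.
They give a $1/4$-approximation to the optimal welfare, which is matched value minus inspection costs.
Their algorithm orients the edges and then imitates the greedy matching, so its guarantee could not exceed $1/2$ even if the orientations were free.
They ask whether $1/2$ can be beaten, and whether there is an algorithm of a different kind.

\paragraph{Our model.}
We consider \emph{screening}: each box either passes or reveals a deal-breaker.
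Each edge then has a single Weitzman index, and we assume that the indices are equal, as they are when every edge carries the same two boxes.
The graph is arbitrary.
In this case the indices say nothing about which edge to inspect next, and the whole difficulty lies in the matching constraint.

\paragraph{Commitment.}
Screening reduces to \emph{query-commit matching}.
There, each edge is present independently with a known probability, and a queried edge that is present must join the matching.
The benchmark is the expected size of a maximum matching among the present edges, which we call the \emph{omniscient optimum}.

\subsection{Results}

An augmenting path removes edges from the matching, and commitment forbids this.
However, we can decide \emph{in advance} that some of a policy's queries will be answered by private coins.
An edge matched in this way exists only in the simulation, so its endpoints are still available when the policy finishes.

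\paragraph{Local search on policies.}
Section~\ref{sec:moves} uses this observation to define two moves, each of which turns a policy into a new policy.
One imitates augmenting paths of length three, and the other paths of length five.
Section~\ref{sec:approx} shows that a policy which neither move improves has a large expected matching.

\begin{theorem*}[Main result]
For every $\varepsilon>0$, there is a polynomial-time algorithm for unweighted query-commit matching that obtains a $3/4-\varepsilon$ fraction of the omniscient optimum on bipartite graphs, and one that obtains a $2/3-\varepsilon$ fraction on all graphs.
The same factors hold for the welfare in Pandora's Matching Problem on screening instances with a common index.
\end{theorem*}

The analysis uses two maximum matchings.
The middle edge of a length-five path must be chosen before the policy runs, so we take it from a maximum matching of an \emph{independent} realization.
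The outer edges are chosen afterward, so we count them using a maximum matching of the \emph{same} realization.
These choices need not lie on a common path, because the gain from a move splits into one term for each endpoint of the middle edge.

\paragraph{Two matroids.}
The first move does not depend on the graph structure.
It therefore also handles capacities and nested quotas on both sides of a market.

\begin{theorem*}
For every $\varepsilon>0$, there is a polynomial-time algorithm for unweighted query-commit matroid intersection that obtains a $2/3-\varepsilon$ fraction of the omniscient optimum.
\end{theorem*}

These theorems answer the questions of \citet{bw} only for screening with equal or nearly equal indices.
We obtain no improvement for arbitrary value distributions, and we do not show that our constants are optimal.

\subsection{Related Work}\label{subsec:related}

\paragraph{Pandora's Box and matching.}
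\citet{kww} and \citet{singla} transfer greedy algorithms to the Pandora setting.
With one box per element, this gives $1/2$ for matching and for two matroids.
\citet{gks} obtain $1-1/e$ on bipartite graphs, both with one box per edge and in the weighted query-commit model.

\paragraph{Query-commit matching.}
The model originates with \citet{cikmr}, who also limit the number of queries at each vertex.
For the unweighted problem without such limits, \citet{ctt} give $0.573$ on general graphs and an upper bound of $0.898$.
On bipartite graphs, Ranking achieves $0.696$ \citep{my} and cannot exceed $0.727$ \citep{kmt}.
The best published bipartite ratio we know is $0.705$, due to \citet{chs}, and it also allows vertex weights.
With edge weights, \citet{pt} obtain $0.698$ on bipartite graphs without knowing the probabilities.
On general weighted graphs, \citet{fu} obtain $8/15$ and \citet{mm} obtain $0.535$.
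Our results do not subsume these weighted guarantees.

\paragraph{Techniques.}
Counting disjoint augmenting paths is classical \citep{hk}.
The closest precedent for our first move is \citet{gs}.
They beat $1/2$ by a small constant for online matroid intersection in random order, by withholding a random subset of the greedy solution and augmenting through it later.
Simulated queries are a common device in rounding algorithms (see, e.g., \citealp{dgm}), and our search is a form of policy improvement \citep{howard}.
The fact that a single vertex loses nothing from commitment underlies \citet{ctt} and \citet{gks}.
The first stage of our algorithm for general graphs, which queries edges likely to be in the optimum, is taken from \citet{ctt}.
We add the second move and the analysis of policies that are stable under both.

\section{Preliminaries}\label{sec:prelims}

We define the two models and then reduce the first to the second.

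\subsection{Model \& Notation}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and $m\ge 1$ edges.

In \emph{Pandora's Matching Problem}, each edge $\{i,j\}$ has two boxes, $(i,j)$ and $(j,i)$.
Opening $(i,j)$ costs $c_{ij}\ge0$ and reveals a value $v_{ij}$.
The values are independent and their distributions are known.
An algorithm opens boxes adaptively and then outputs a matching of edges whose boxes are both open.
Its \emph{welfare} is the expectation of the sum of $v_{ij}+v_{ji}$ over the matching, minus all costs paid.

\begin{definition}[Screening instance]\label{def:screening}
In a \emph{screening instance}, box $(i,j)$ \emph{passes} with probability $q_{ij}>0$ and otherwise \emph{fails}.
The weight $v_{ij}+v_{ji}$ of an edge $e=\{i,j\}$ equals a known number $h_e$ if both boxes pass, and is at most zero otherwise.
We write
\[
p_e=q_{ij}q_{ji},\qquad
C_e=\min\{c_{ij}+q_{ij}c_{ji},\; c_{ji}+q_{ji}c_{ij}\},\qquad
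\sigma_e=h_e-\frac{C_e}{p_e},
\]
and call $\sigma_e$ the \emph{index} of $e$.
\end{definition}

To \emph{screen} $e$ is to open its boxes in the cheaper order, stopping if the first one fails.
This has expected cost $C_e$ and succeeds with probability $p_e$.

In \emph{query-commit matching}, each edge $e$ is \emph{present} independently with known probability $p_e$, and $H$ denotes the set of present edges.
A \emph{policy} $\pi$ is an adaptive, possibly randomized, rule for querying edges.
It may query an edge only once, and only while both endpoints are unmatched.
A queried edge joins the matching if it is present.
Let $\Val(\pi)$ be the expected size of the final matching.
A policy is \emph{maximal} if it stops only when no legal query remains.

Let $\nu(H)$ be the size of a maximum matching in $H$, and let $\Opt=\Opt(G)=\E[\nu(H)]$.
Fix a deterministic polynomial-time rule that selects a maximum matching $M^*(H)$, and put
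\[
x_e=\Pr[e\in M^*(H)],\qquad x_u=\sum_{e\ni u}x_e .
\]
Then $x_u\le1$ for every vertex $u$, and $\sum_e x_e=\Opt$.

\subsection{From Boxes to Queries}

The next lemma is the pass/fail case of the amortization arguments of \citet{kww} and \citet{bw}.
It applies even to algorithms that choose the order of an edge's boxes adaptively.
We prove it in Appendix~\ref{app:reduction}.

\begin{lemma}\label{lemma:reduction}
Consider a screening instance, and call an edge present if both of its boxes pass.
\begin{enumerate}
\item Every algorithm has welfare at most $\sum_e\sigma_e\Pr[e\text{ is present and matched}]$.
\item A query-commit policy, run by screening each edge that it queries, attains this bound with equality.
\end{enumerate}
\end{lemma}

Suppose every index equals $\sigma>0$.
Then the optimal welfare is at most $\sigma\cdot\Opt$, and a policy $\pi$ has welfare $\sigma\cdot\Val(\pi)$.
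So it is enough to compare $\Val(\pi)$ with $\Opt$.

\section{Initial Attempts}\label{sec:attempts}

We first note why the familiar approaches are not enough, even for screening.

\paragraph{Simple inspection rules.}
The ``indistinguishable edge'' of \citet{bw} is a screening instance.
Both boxes cost $1$.
One always has value $2$, and the other has value $9$ with probability $1/8$ and $-3$ otherwise.
The optimal welfare is $1/4$.
They show that algorithms which see only each box's cost and index guarantee no positive fraction of it.
Opening both boxes together also fails, since it yields at most $11/8-2<0$.

\paragraph{Descending procedures.}
Take a path with three edges whose boxes are free and always pass.
If the middle edge has a slightly larger index, or wins the tie, then a descending procedure matches it and obtains about half of the optimum.

\paragraph{Paying to undo a match.}
Suppose an algorithm screens edges, matches only edges that pass, and sometimes discards such an edge in order to augment.
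Its expected spending on $e$ is $(C_e/p_e)\Pr[e\text{ is screened and passes}]$, so its welfare is
\[
\sum_e \sigma_e\Pr[e\text{ is matched}]
-\sum_e\frac{C_e}{p_e}\Pr[e\text{ is screened, passes, and is discarded}].
\]
For a fixed index, $C_e/p_e$ can be arbitrarily large.
An augmenting algorithm must therefore avoid inspecting the edges that it will remove.

\section{Local Search on Policies}\label{sec:moves}

Fix a maximal policy $\pi$.
We describe how to modify it and compute the gain from each modification.

\subsection{Two Moves}

Consider one run of $\pi$ on a realization $H$.
Let $M$ be its output, let $M(z)$ be the partner of a matched vertex $z$, and let $F$ be the set of \emph{free} vertices, those not covered by $M$.
We use two facts repeatedly.
By commitment, every edge of $H\setminus M$ is unqueried.
By maximality, no edge of $H$ joins two free vertices.

To \emph{run $\pi$ with $Z\subseteq E$ simulated}, we answer each query to an edge $e\in Z$ with a fresh private coin of bias $p_e$, and we carry out every other query.
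If $\pi$ outputs $M$, then only $M\setminus Z$ is really matched.
A vertex that is covered by $M$ but is really unmatched is an \emph{orphan}.

\begin{definition}[Repair]\label{def:repair}
To \emph{repair avoiding $S\subseteq V$}, take the orphans in uniformly random order.
Each orphan queries its unqueried edges to the still unmatched vertices of $F\setminus S$, in uniformly random order, until one is present or none remain.
\end{definition}

\begin{algdef}[The move $\Skip_e$]\label{alg:skip}
Run $\pi$ with $\{e\}$ simulated.
If $e\in M$, its two endpoints are orphans; repair avoiding $e$.
Finally, make legal queries in a fixed order until none remain.
\end{algdef}

\begin{algdef}[The move $\Restart_{u,L}$]\label{alg:restart}
Here $u$ is a vertex and $L$ is an ordered list of some of its edges.
\begin{enumerate}
\item Query the edges of $L$ in order until one is present.
Let $S$ be that edge, viewed as a set of two vertices.
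If none is present, let $S=\{u\}$.
\item Run $\pi$ with all edges that meet $S$ simulated.
\item Repair avoiding $S$, using only the orphans outside $S$.
\item Make legal queries in a fixed order until none remain.
\end{enumerate}
\end{algdef}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1.5,v/.style={circle,draw,minimum size=9mm,inner sep=0pt}]
\node[v] (w) at (0,0) {$w$};
\node[v] (a) at (1.4,0) {$a$};
\node[v] (u) at (2.8,0) {$u$};
\node[v] (z) at (4.2,0) {$v$};
\node[v] (b) at (5.6,0) {$a'$};
\node[v] (y) at (7,0) {$w'$};
\draw (w) -- node[above]{\scriptsize repair} (a);
\draw[dashed] (a) -- node[above]{\scriptsize simulated} (u);
\draw[very thick] (u) -- node[above]{\scriptsize step 1} (z);
\draw[dashed] (z) -- node[above]{\scriptsize simulated} (b);
\draw (b) -- node[above]{\scriptsize repair} (y);
\end{tikzpicture}
\end{center}
\caption{A restart that gains one edge.
The middle edge is matched before $\pi$ runs.
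The dashed edges belong to $M$ but are never really matched, so $a$ and $a'$ can be matched afterward.}
\label{fig:restart}
\end{figure}

Figure~\ref{fig:restart} shows a restart acting as an augmenting path of length five.

\subsection{The Gain from a Move}

All gains can be written in terms of a single run $(H,M)$ of the unmodified policy.
For a matched vertex $a$, its set of \emph{options} is
\[
N_a=\{w\in F:\{a,w\}\in H\}.
\]
Let $S$ be a single vertex or an edge of $G$, and let $d(S)$ be the number of vertices of $S$ covered by $M$.
Consider the vertices $M(z)$ for matched $z\in S$.
In uniformly random order, let each of them take a uniformly random option that is outside $S$ and not yet taken, if it has one.
Let $\rho(S)$ be the expected number that succeed, given $(H,M)$.
Define
\begin{align*}
g_e&=\E\big[\one\{e\notin M\}\,(1-d(e)+\rho(e))\big],\\
s_e&=\E\big[\one\{e\in M\}\,(1-d(e)+\rho(e))\big],\\
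g_u&=\E\big[\rho(\{u\})-d(\{u\})\big].
\end{align*}
We also write $g_{\{u\}}$ for $g_u$.
Since $\rho(S)\le d(S)$, we have $g_u\le0$.

\begin{lemma}\label{lemma:gains}
Both moves produce maximal policies.
The move $\Skip_e$ increases $\Val$ by at least $s_e$.
The move $\Restart_{u,L}$ increases $\Val$ by at least $\E[g_S]$, where $S$ is the random set chosen in its first step.
\end{lemma}

\begin{proof}
We first check legality.
A query passed on from $\pi$ joins two vertices that are unmatched in $\pi$'s current matching.
In a restart it also avoids $S$, so it neither repeats nor conflicts with a query of step~1.
Repair queries are new and join really unmatched vertices.
The last step of each move makes the policy maximal, and can only add edges.

For a restart, condition on the outcomes of step~1.
They concern only edges at $u$, all of which are then simulated.
Let $H'$ agree with the private coins on the simulated edges and with the real realization elsewhere.
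Under the conditioning, $H'$ has the original product distribution.
Hence $(H',M)$ is distributed as an ordinary run of $\pi$.

The edges available for repair do not meet $S$, so they are really present exactly when they lie in $H'$.
Those that are present are unqueried, because they are not in $M$.
The first present edge in a uniformly random order is uniform among the present edges.
Thus each orphan takes a uniformly random available option.

There are now three cases.
If $S=\{u\}$, we lose $d(S)$ edges of $M$ and repair adds $\rho(S)$ in expectation.
If $S=e\notin M$, we gain $e$, lose $d(e)$ distinct edges of $M$, and repair adds $\rho(e)$ in expectation.
If $S=e\in M$, the real copy of $e$ replaces the simulated one and nothing changes.
Taking expectations gives $g_S$.

For a skip, $(H',M)$ is again distributed as an ordinary run.
Nothing changes unless $e\in M$.
In that case we lose one edge and repair adds $\rho(e)$ in expectation.
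As $d(e)=2$, the change is $1-d(e)+\rho(e)$.
\end{proof}

The best list for $u$ consists of the edges $e\ni u$ with $g_e>g_u$, in decreasing order of $g_e$.
It finds the best present edge in every realization, so its gain is
\begin{equation}\label{eq:ru}
r_u=\E\Big[\max\big(\{g_u\}\cup\{g_e: u\in e\in H\}\big)\Big].
\end{equation}

\subsection{Stable Policies}

\begin{definition}\label{def:stable}
A maximal policy is \emph{$\delta$-stable} if $s_e\le\delta$ for every edge $e$ and $r_u\le\delta$ for every vertex $u$.
\end{definition}

A modified policy calls the original policy only once, so moves can be composed polynomially many times.
Their gains can be estimated on sampled graphs, without making any real query.
This gives the following, proved in Appendix~\ref{app:search}.

\begin{proposition}\label{prop:search}
For $\delta\in(0,1)$, a randomized algorithm outputs a policy that is $\delta$-stable with probability at least $1-\delta$.
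Both the algorithm and the policy run in time polynomial in the input size and $1/\delta$.
\end{proposition}

\section{Approximation Guarantees}\label{sec:approx}

We now bound the value of a stable policy.
We then derive the results for bipartite graphs, general graphs, and two matroids.

\subsection{The Key Lemma}

Define weights on edges and single vertices by $y_e=x_e$ and $y_{\{u\}}=1-x_u$.
They are nonnegative constants, and
\begin{equation}\label{eq:cover}
\sum_{S\ni u}y_S=1\qquad\text{for every }u\in V.
\end{equation}
Let $\eta=1$ if $G$ has no cycle of length three or five.
Otherwise, let $\eta=\min\{3/4,\;1-\max_e x_e\}$.
The first step is to show that a matching far from maximum leaves much to repair.

\begin{lemma}\label{lemma:repair}
In every run $(H,M)$ of a maximal policy,
\[
\sum_S y_S\,\rho(S)\;\ge\;2\eta\,\big(\nu(H)-|M|\big).
\]
\end{lemma}

\begin{proof}
The symmetric difference of $M$ and $M^*(H)$ contains $\nu(H)-|M|$ vertex-disjoint $M$-augmenting paths.
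Each has length at least three, since no edge of $H$ joins two free vertices.
Call the second and the second-to-last vertex of each path \emph{anchors}.
There are $2(\nu(H)-|M|)$ anchors, all matched in $M$.
Each anchor $a$ has an option $w(a)\in N_a$, namely the adjacent end of its path, and these options are distinct.

For an anchor $a$ and a set $S\ni M(a)$, we will define a share $\theta(a,S)$ such that
\begin{equation}\label{eq:shares}
\rho(S)\ge\sum_{\text{anchors }a:\;M(a)\in S}\theta(a,S)
\qquad\text{and}\qquad
\sum_{S\ni M(a)}y_S\,\theta(a,S)\ge\eta .
\end{equation}
Multiplying the first inequality by $y_S$ and summing over $S$ then proves the lemma.

We make one observation first.
If some anchor $a$ with $M(a)\in S$ has an option outside $S$, then $\rho(S)\ge1$.
Indeed, either another vertex succeeds before $a$'s turn, or $a$ succeeds.

\medskip\noindent\textbf{No cycles of length three or five.}
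Set $\theta(a,S)=1$.
The second inequality in \eqref{eq:shares} follows from \eqref{eq:cover}.
For the first, note that $w(a)\notin S$.
Otherwise $S=\{M(a),w(a)\}$ would be an edge, forming a triangle with $a$.
So the observation handles sets $S$ with one anchor in the sum.

Suppose there are two, $a$ and $a'$, so that $S=\{M(a),M(a')\}$.
They have no common option $w$.
If $S\in M$, then $w,a,a'$ would be a triangle.
If $S\notin M$, then $w,a,M(a),M(a'),a'$ would be a five-cycle.
Hence both succeed and $\rho(S)=2$.

\medskip\noindent\textbf{General graphs.}
Set
\[
\theta(a,S)=\begin{cases}
\one\{w(a)\notin S\}&\text{if }|N_a|=1,\\
3/4&\text{if }|N_a|\ge2.
\end{cases}
\]
The only set that can contain both $M(a)$ and $w(a)$ is an edge between them.
By \eqref{eq:cover}, the second sum in \eqref{eq:shares} is therefore at least $1-\max_e x_e$ when $|N_a|=1$, and it equals $3/4$ otherwise.

For the first inequality, suppose there is exactly one anchor $a$ in the sum.
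Since $M(a)\in S$ is matched, $S$ contains at most one free vertex.
So $a$ has an option outside $S$ whenever $\theta(a,S)>0$, and the observation applies.

Now suppose there are two anchors, $a$ and $a'$.
Both vertices of $S$ are matched, so no option lies in $S$.
If each anchor has one option, these options are distinct and $\rho(S)=2$.
If each has at least two, then again $\rho(S)=2$.
Finally, let $|N_a|=1$ and $|N_{a'}|\ge2$.
Then $a'$ always succeeds.
The anchor $a$ fails only if $a'$ goes first and takes $w(a)$, which has probability at most $1/4$.
So $\rho(S)\ge 1+3/4$, as required.
\end{proof}

\begin{lemma}\label{lemma:key}
Every $\delta$-stable policy $\pi$ satisfies
\[
\Opt-2\Val(\pi)+2\eta\,\big(\Opt-\Val(\pi)\big)\;\le\;n\delta .
\]
\end{lemma}

\begin{proof}
We bound the following weighted sum of gains from both sides:
\[
\Phi=\sum_e x_e\,(g_e+s_e)+\sum_u(1-x_u)\,g_u .
\]
The indicators in $g_e$ and $s_e$ are complementary, so $g_e+s_e=\E[1-d(e)+\rho(e)]$.
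By \eqref{eq:cover}, $\sum_S y_S\,d(S)=2|M|$ in every run.
Therefore
\begin{align*}
\Phi&=\sum_e x_e-2\E|M|+\E\sum_S y_S\,\rho(S)\\
&\ge\Opt-2\Val(\pi)+2\eta\,\big(\Opt-\Val(\pi)\big)&&\text{Lemma~\ref{lemma:repair}.}
\end{align*}

For the upper bound, consider the maximum in \eqref{eq:ru}.
It is at least $g_e$ when $M^*(H)$ covers $u$ with the edge $e$, and it is always at least $g_u$.
Hence $r_u\ge\sum_{e\ni u}x_eg_e+(1-x_u)g_u$.
Summing over $u$ and using $g_u\le0$,
\[
\frac12\sum_u r_u\;\ge\;\sum_e x_eg_e+\frac12\sum_u(1-x_u)g_u\;\ge\;\sum_e x_eg_e+\sum_u(1-x_u)g_u .
\]
It follows that $\Phi\le\frac12\sum_u r_u+\sum_e x_es_e$.
By stability and $\sum_e x_e\le n/2$, this is at most $n\delta$.
\end{proof}

\subsection{Bipartite Graphs}\label{subsec:bipartite}

Additive errors suffice for all of our theorems.
To see this, fix $\varepsilon\in(0,1)$ and let $P=\sum_e p_e$.
A maximal policy matches an edge whenever $H\ne\emptyset$, which has probability at least $1-e^{-P}$.
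If $P\le\varepsilon$, this is at least $(1-\varepsilon)P\ge(1-\varepsilon)\Opt$, and we are done.
Otherwise $\Opt\ge1-e^{-\varepsilon}\ge\varepsilon/2$, so an additive error of $\varepsilon^2/2$ is at most $\varepsilon\Opt$.
From now on we assume $P>\varepsilon$ and set
\[
\delta=\frac{\varepsilon^2}{10nm}.
\]

\begin{theorem}\label{thm:bipartite}
On bipartite graphs, a randomized query-commit algorithm running in time polynomial in the input size and $1/\varepsilon$ has expected matching size at least $(3/4-\varepsilon)\Opt$.
The same holds on every graph with no cycle of length three or five.
\end{theorem}

\begin{proof}
Run the policy $\pi$ from Proposition~\ref{prop:search}.
If it is $\delta$-stable, Lemma~\ref{lemma:key} with $\eta=1$ gives $3\Opt-4\Val(\pi)\le n\delta$.
It is unstable with probability at most $\delta$, and $\Opt\le n/2$.
So the expected size is at least $\frac34\Opt-n\delta\ge\frac34\Opt-\varepsilon^2/2$.
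\end{proof}

\paragraph{Remark.}
The factor $3/4$ is exact for stable policies.
On a path of seven edges that are always present, the policy that queries the second, fourth and sixth edges is $0$-stable.
It matches three edges, while $\Opt=4$.

\subsection{General Graphs}\label{subsec:general}

In a general graph, Lemma~\ref{lemma:key} weakens when some $x_e$ is large.
Such an edge, however, is safe to query immediately.
The next lemma is essentially the first-stage argument of \citet{ctt}.
After querying $e$, the \emph{residual graph} is $G-e$ if $e$ is absent, and $G$ with both endpoints of $e$ deleted if $e$ is present.

\begin{lemma}\label{lemma:safe}
If $G'$ is the residual graph after querying $e$, then $\Opt(G)-\E[\Opt(G')]\le2p_e-x_e$.
\end{lemma}

\begin{proof}
Restrict $M^*(H)$ to $G'$.
This removes no edge if $e\notin H$, one edge if $e\in M^*(H)$, and at most two edges otherwise.
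The expected loss is at most $x_e+2(p_e-x_e)$.
Given the outcome of the query, the edges of $G'$ have their original distribution, so the restricted matching has expected size at most $\Opt(G')$.
\end{proof}

\begin{algdef}[Two-Stage Algorithm]\label{alg:two-stage}
\leavevmode
\begin{enumerate}
\item By sampling, estimate every $x_e$ in the current residual graph, so that with probability at least $1-\delta$ all errors are at most $\delta$.
If some estimate is at least $1/2+\delta$, query that edge and repeat this step.
\item Apply Proposition~\ref{prop:search} to the final residual graph $\hat G$ and run the resulting policy $\pi$.
\end{enumerate}
\end{algdef}

\begin{theorem}\label{thm:general}
On every graph, Algorithm~\ref{alg:two-stage} runs in time polynomial in the input size and $1/\varepsilon$ and has expected matching size at least $(2/3-\varepsilon)\Opt$.
\end{theorem}

\begin{proof}
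The first stage makes at most $m$ queries and at most $m+1$ rounds of estimates.
By Hoeffding's inequality, each round needs $O(\delta^{-2}\log(2m/\delta))$ samples.

Let $A$ be the number of edges matched in the first stage.
Consider a round that queries $e$.
By Lemma~\ref{lemma:safe}, the expected decrease in the residual optimum, minus $3/2$ times the expected increase in $A$, is at most $p_e/2-x_e$.
This is at most $0$ if the estimates are accurate, since then $x_e\ge1/2$.
It is at most $1/2$ in any case.
Summing over rounds,
\begin{equation}\label{eq:stage-one}
\Opt(G)-\E[\Opt(\hat G)]\le\frac32\E[A]+\frac{m\delta}{2}.
\end{equation}

The edges of $\hat G$ are unqueried, so they are independent of the first stage and of the search.
With probability at least $1-(m+2)\delta$, all estimates are accurate and $\pi$ is $\delta$-stable.
On this event, every edge of $\hat G$ has $x_e\le1/2+2\delta$, so $\eta\ge1/2-2\delta$.
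Since $0\le\Opt(\hat G)-\Val(\pi)\le n/2$, Lemma~\ref{lemma:key} gives
\[
2\Opt(\hat G)-3\Val(\pi)\le n\delta+4\delta\cdot\frac n2=3n\delta .
\]
Off this event, we use $\Val(\pi)\ge0\ge\frac23\Opt(\hat G)-n$.
The expected matching size is therefore
\begin{align*}
\E[A]+\E[\Val(\pi)]
&\ge\E[A]+\frac23\E[\Opt(\hat G)]-n(m+3)\delta\\
&\ge\frac23\Opt(G)-5nm\delta&&\text{by \eqref{eq:stage-one},}
\end{align*}
and $5nm\delta=\varepsilon^2/2$.
\end{proof}

We can now return to Pandora boxes.

\begin{corollary}\label{cor:pandora}
Consider screening instances whose positive indices all lie in $[\sigma,\beta\sigma]$, for some $\sigma>0$ and $\beta\ge1$.
In polynomial time, one can obtain a $(3/4-\varepsilon)/\beta$ fraction of the optimal welfare on bipartite graphs and a $(2/3-\varepsilon)/\beta$ fraction on all graphs.
\end{corollary}

\begin{proof}
Let $G$ consist of the edges with positive index.
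By Lemma~\ref{lemma:reduction}, the optimal welfare is at most $\beta\sigma\Opt(G)$, and a policy $\pi$ on $G$ has welfare at least $\sigma\Val(\pi)$.
Apply Theorems~\ref{thm:bipartite} and~\ref{thm:general}.
\end{proof}

\subsection{Two Matroids}\label{subsec:matroids}

Let $(E,\Ind_1)$ and $(E,\Ind_2)$ be matroids on $m$ elements, given by independence oracles.
We delete any element that is a loop in either one.
A policy holding the set $M$ may query an unqueried element $f$ only if $M+f\in\Ind_1\cap\Ind_2$, and it must add $f$ if $f$ is present.
Now $M^*(H)$ is a largest common independent subset of $H$, and $\Opt$ is its expected size.

\begin{theorem}\label{thm:matroids}
For any two matroids, a randomized query-commit algorithm running in time polynomial in the input size and $1/\varepsilon$ selects at least $(2/3-\varepsilon)\Opt$ elements in expectation.
\end{theorem}

\begin{proof}
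Let $\pi$ be a maximal policy with output $M$.
For $e\in M$, define
\begin{align*}
A_1(e)&=\{f\text{ not queried by }\pi:\ M-e+f\in\Ind_1,\ M+f\in\Ind_2\},\\
A_2(e)&=\{f\text{ not queried by }\pi:\ M-e+f\in\Ind_2,\ M+f\in\Ind_1\}.
\end{align*}
By maximality, $A_1(e)\subseteq\spn_1(M)\setminus\spn_2(M)$ and $A_2(e)\subseteq\spn_2(M)\setminus\spn_1(M)$.
In particular, the two sets are disjoint.

The move $\Skip_e$ runs $\pi$ with $e$ simulated.
If $e\in M$, it queries $A_1(e)$ until an element is present, and then does the same for $A_2(e)$.
It ends by making legal queries until none remain.

To check legality, take $f_1\in A_1(e)$ and $f_2\in A_2(e)$.
Each can be added to $M-e$ on its own.
The set $M-e+f_1$ lies in $\Ind_1$ and is contained in $\spn_1(M)$, while $f_2\notin\spn_1(M)$.
So $M-e+f_1+f_2\in\Ind_1$, and by symmetry it lies in $\Ind_2$.
As in Lemma~\ref{lemma:gains}, the move gains at least
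\[
s_e=\E\Big[\one\{e\in M\}\big(\one\{A_1(e)\cap H\ne\emptyset\}+\one\{A_2(e)\cap H\ne\emptyset\}-1\big)\Big].
\]

Fix a run and write $M^*=M^*(H)$.
By augmentation in the second matroid, there is $B\subseteq M^*\setminus M$ with $|B|=|M^*|-|M|$ and $M\cup B\in\Ind_2$.
The elements of $B$ are present and outside $M$, so they are unqueried.
By maximality, each $f\in B$ forms a circuit with $M$ in the first matroid.
Let $U\subseteq M$ consist of the elements of $M$ in these circuits.
Then $B\subseteq\spn_1(U)$ and $B\in\Ind_1$, so $|U|\ge|B|$.
Moreover, if $e\in U$ lies in the circuit of $f\in B$, then $f\in A_1(e)\cap H$.

Thus $A_1(e)\cap H\ne\emptyset$ for at least $|M^*|-|M|$ elements $e\in M$, and the same holds for $A_2$.
Taking expectations,
\[
\sum_e s_e\ge2\big(\Opt-\Val(\pi)\big)-\Val(\pi)=2\Opt-3\Val(\pi).
\]
The proof of Proposition~\ref{prop:search}, using only skips, finds a policy with $s_e\le\delta$ for all $e$, with probability at least $1-\delta$.
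Its expected value is at least $\frac23\Opt-m\delta$.
Take $\delta=\varepsilon^2/(2m)$ and convert the additive error as in Section~\ref{subsec:bipartite}.
\end{proof}

\section{Discussion}

\paragraph{Summary.}
Expensive inspections prevent an algorithm from revising its matching, but the policy can be revised freely before any inspection takes place.
Two kinds of revision suffice to recover, on bipartite graphs, the $3/4$ guarantee that augmenting paths of length five give under complete information.
On general graphs, short odd cycles let the repairs interfere with one another and with the inserted edge, and the guarantee becomes $2/3$.

\subsection{Future Directions}

The main limitation is the common index.
Lemma~\ref{lemma:repair} counts the options of the anchors but says nothing about their weights, and in a weighted instance they may all be light.

\begin{openprob}
Is there a $3/4$-approximation for weighted query-commit matching on bipartite graphs?
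\end{openprob}

\paragraph{Extensions.}
For arbitrary pairs of boxes there is a further obstacle.
The policy may have inspected an edge partially, in an order that is wrong for the repair.
It would also be interesting to reach $3/4$ on general graphs or for two matroids, and to imitate paths of length seven.
Such a path has two interior edges to insert, and they are linked by a matched edge that is unknown when the policy starts.

\begin{thebibliography}{99}

\bibitem[Bowers and Waggoner(2024)]{bw}
R.~Bowers and B.~Waggoner.
Matching with nested and bundled Pandora boxes.
arXiv:2406.08711, 2024.

\bibitem[Chen et~al.(2009)]{cikmr}
N.~Chen, N.~Immorlica, A.~Karlin, M.~Mahdian, and A.~Rudra.
Approximating matches made in heaven.
In \emph{ICALP}, 2009.

\bibitem[Chen et~al.(2024)]{chs}
Z.~Chen, Z.~Huang, and E.~Sun.
Stochastic online correlated selection.
In \emph{FOCS}, 2024.

\bibitem[Costello et~al.(2012)]{ctt}
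K.~Costello, P.~Tetali, and P.~Tripathi.
Stochastic matching with commitment.
In \emph{ICALP}, 2012. arXiv:1205.1721.

\bibitem[Derakhshan et~al.(2026)]{dgm}
M.~Derakhshan, A.~Ghasemi, and C.~MacRury.
Approximation algorithms for action-reward query-commit matching.
arXiv:2603.13487, 2026.

\bibitem[Fu et~al.(2021)]{fu}
H.~Fu, Z.~G. Tang, H.~Wu, J.~Wu, and Q.~Zhang.
Random order vertex arrival contention resolution schemes for matching, with applications.
In \emph{ICALP}, 2021.

\bibitem[Gamlath et~al.(2019)]{gks}
B.~Gamlath, S.~Kale, and O.~Svensson.
Beating greedy for stochastic bipartite matching.
In \emph{SODA}, 2019. arXiv:1909.12760.

\bibitem[Guruganesh and Singla(2017)]{gs}
G.~Guruganesh and S.~Singla.
Online matroid intersection: Beating half for random arrival.
In \emph{IPCO}, 2017.

\bibitem[Hopcroft and Karp(1973)]{hk}
J.~Hopcroft and R.~Karp.
An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs.
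\emph{SIAM Journal on Computing}, 2(4):225--231, 1973.

\bibitem[Howard(1960)]{howard}
R.~Howard.
\emph{Dynamic Programming and Markov Processes}.
MIT Press, 1960.

\bibitem[Karande et~al.(2011)]{kmt}
C.~Karande, A.~Mehta, and P.~Tripathi.
Online bipartite matching with unknown distributions.
In \emph{STOC}, 2011.

\bibitem[Kleinberg et~al.(2016)]{kww}
R.~Kleinberg, B.~Waggoner, and E.~G. Weyl.
Descending price optimally coordinates search.
In \emph{EC}, 2016. arXiv:1603.07682.

\bibitem[MacRury and Ma(2024)]{mm}
C.~MacRury and W.~Ma.
Random-order contention resolution via continuous induction: Tightness for bipartite matching under vertex arrivals.
In \emph{STOC}, 2024.

\bibitem[Mahdian and Yan(2011)]{my}
M.~Mahdian and Q.~Yan.
Online bipartite matching with random arrivals: An approach based on strongly factor-revealing LPs.
In \emph{STOC}, 2011.

\bibitem[Peng and Tang(2026)]{pt}
B.~Peng and Z.~G. Tang.
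Harmonic Ranking for edge-weighted oblivious matching.
arXiv:2608.12176, 2026.

\bibitem[Singla(2018)]{singla}
S.~Singla.
The price of information in combinatorial optimization.
In \emph{SODA}, 2018.

\bibitem[Weitzman(1979)]{weitzman}
M.~Weitzman.
Optimal search for the best alternative.
\emph{Econometrica}, 47(3):641--654, 1979.

\end{thebibliography}

\appendix

\section{Omitted Proof from Section~\ref{sec:prelims}}\label{app:reduction}

\begin{proof}[Proof of Lemma~\ref{lemma:reduction}]
Fix an algorithm and an edge $e=\{i,j\}$.
Define three probabilities:
\begin{itemize}
\item $t_{ij}$, that $(i,j)$ is the first box of $e$ to be opened;
\item $z_{ij}$, that in addition $(i,j)$ passes and $(j,i)$ is later opened;
\item $a_{ij}$, that in addition $(j,i)$ passes and $e$ is matched.
\end{itemize}
The content of an unopened box is independent of the history, so $z_{ij}\le q_{ij}t_{ij}$ and $a_{ij}\le q_{ji}z_{ij}$.
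The expected cost paid on $e$ in runs that open $(i,j)$ first is therefore at least
\[
t_{ij}c_{ij}+z_{ij}c_{ji}
\;\ge\;a_{ij}\,\frac{c_{ij}+q_{ij}c_{ji}}{q_{ij}q_{ji}}
\;\ge\;a_{ij}\,\frac{C_e}{p_e}.
\]
The same holds with $i$ and $j$ exchanged.
Put $a_e=a_{ij}+a_{ji}=\Pr[e\text{ is present and matched}]$.
A matched edge that is not present has weight at most zero, so the expected value collected on $e$ is at most $h_ea_e$.
Hence $e$ contributes at most $(h_e-C_e/p_e)\,a_e=\sigma_ea_e$ to the welfare.
Summing over edges proves the first claim.

For the second, suppose a policy queries $e$ with probability $t_e$.
The decision to query is independent of the boxes of $e$.
So the policy pays $t_eC_e$ in expectation, and it matches $e$ with probability $a_e=t_ep_e$, always with weight $h_e$.
The contribution of $e$ is $t_e(p_eh_e-C_e)=\sigma_ea_e$.
\end{proof}

\section{Omitted Proof from Section~\ref{sec:moves}}\label{app:search}

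\begin{proof}[Proof of Proposition~\ref{prop:search}]
Start from the policy that makes legal queries in a fixed order until none remain.
Represent each later policy by the list of moves applied so far.

Each layer of this representation calls the layer below it once.
The lower layer is a legal policy, so it makes at most $m$ queries, each of which is either simulated or passed on.
Apart from this, a layer does polynomial work.
Hence a policy built from $k$ moves runs in time polynomial in $k$ and the input size.

Perform at most $T=\lfloor4m/\delta\rfloor+1$ rounds of the following.
\begin{enumerate}
\item Compute estimates $\hat g_e$, $\hat g_u$ and $\hat s_e$ for the current policy.
\item For each $u$, let $L_u$ list the edges $e\ni u$ with $\hat g_e>\hat g_u$, in decreasing order of $\hat g_e$.
Compute $\hat r_u=\E[\hat g_S]$ for this list, directly from the probabilities $p_e$.
\item If some $\hat s_e$ or $\hat r_u$ exceeds $\delta/2$, apply the corresponding move, $\Skip_e$ or $\Restart_{u,L_u}$.
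Otherwise stop.
\end{enumerate}
Output the current policy.

Each quantity in step~1 is the mean of a random variable in $[-1,1]$.
We can sample that variable by drawing a graph, running the policy on it, and carrying out the random choices in the definition of $\rho$.
By Hoeffding's inequality and a union bound, $O(\delta^{-2}\log((n+m)T/\delta))$ samples per estimate make all estimates in all rounds accurate to within $\delta/4$, with probability at least $1-\delta$.
Assume that they are.

For any list, the true gain $\E[g_S]$ and the estimated gain $\E[\hat g_S]$ differ by at most $\delta/4$.
So by Lemma~\ref{lemma:gains}, every move that is applied increases $\Val$ by at least $\delta/4$.
Since $0\le\Val\le m$, the search stops in step~3 within $T$ rounds.
At that point $s_e\le\hat s_e+\delta/4\le\delta$ for every $e$.
The list $L_u$ maximizes the estimated gain among all lists for $u$, so also $r_u\le\hat r_u+\delta/4\le\delta$ for every $u$.
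The output is therefore $\delta$-stable.
\end{proof}

\end{document}
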